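# Optimal Joint Clustering in Sparse Multilayer Degree-Corrected Stochastic Blockmodels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multilayer degree-corrected stochastic blockmodel, $L$ networks on $n$ vertices share their communities, while degree corrections and connectivity matrices change from layer to layer. The known misclustering bound for this model, due to Agterberg, Lubberts and Arroyo, requires every layer to have logarithmic degrees and a strong signal of its own. We remove this requirement and determine the optimal error exponent, including its constant. The exponent $I$ is built from Chernoff–Hellinger divergences summed over the layers, and a local minimax lower bound matches it in sparse networks. Layers may be rank deficient, uninformative, or of vanishing degree. With a fixed number of communities and bounded heterogeneity within layers, the rate $e^{-(1+o(1))I}$ is attained once $I\to\infty$ and $L=o(nI)$, and neither condition can be dropped. If also $L=o(I^2)$, the rate is attained in polynomial time, up to a remainder $O(e^{-n^{1/3}})$. This last condition matches the conjectured computational threshold up to a logarithmic factor.

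## 1 Introduction

Many network datasets record several graphs on one set of vertices, for instance one per month or one per type of interaction. A basic task is to find the communities that these graphs, or *layers*, have in common. The layers may be informative together even when none is informative alone.

The standard model for communities is the stochastic blockmodel (Holland et al., 1983). Its degree-corrected version (Karrer and Newman, 2011) gives each vertex its own activity parameter. In the *multilayer degree-corrected stochastic blockmodel*, the $K$ communities are shared, and all other parameters may change between layers. This leaves $nL$ degree corrections, which cannot be estimated when the layers are sparse.

Agterberg, Lubberts and Arroyo (2022), henceforth ALA, proposed the spectral method DC-MASE for this model. Their main theorem bounds its expected misclustering rate by
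$$\frac{2K}{n}\sum_{i=1}^n e^{-cE_i}+O(n^{-10}),\tag{1.1}$$
where $c$ is a small constant and the exponents $E_i$ grow with $L$. The theorem assumes that *every* layer has a full-rank connectivity matrix, degrees of order at least $\log n$, and a strong signal. They also give a lower bound as evidence that a condition on each layer is unavoidable.

We show that conditions on the pooled signal suffice. Our contributions are the following.

- We give an estimator whose error is at most $\frac{3K}{n}\sum_i e^{-(1-\epsilon)I_i}$ for an explicit exponent $I_i$. There is no remainder, no rank condition, and no requirement that any one layer be informative. Our hypotheses follow from those of ALA, and under theirs $I_i\gtrsim KE_i$.
- We prove a local minimax lower bound with the same exponent, sharp in its constant when edge probabilities vanish. We also show that our condition on the number of layers cannot be weakened.
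- For fixed $K$ and bounded heterogeneity within layers, we attain this exponent in polynomial time. When each layer has expected degree $d$ and constant separation, we need only $d\gg L^{-1/2}+n^{-1}$, in place of $d\gtrsim\log n$.

Our estimator selects a partition from a list of candidates and then retests each vertex. The general theorem uses the list of all partitions, which takes exponential time. The polynomial-time theorem builds a short list by convex programming.

Section 2 describes the model and algorithms, Section 3 states the results, and Section 4 discusses what remains open. All proofs are in the appendices.

### 1.1 Related Work

For a single network, Abbe and Sandon (2015) identified the Chernoff–Hellinger divergence as the quantity governing exact recovery. Gao et al. (2018) found the minimax exponent for assortative degree-corrected models. More recent single-layer results include Dreveton et al. (2025), Zhou (2026) and Arts (2026).

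For multilayer models without degree corrections, Paul and Chen (2016) and Chen et al. (2022) obtained minimax exponents for assortative layers. For general connectivity matrices, Lei and Lin (2023) proved consistency of a spectral method when $d\sqrt L\gtrsim\sqrt{\log(n+L)}$. Lei et al. (2024) showed that in a two-block model the statistical threshold is $dL\to\infty$. They also showed that, under the low-degree conjecture, efficient methods need $d\sqrt L$ to be nearly of constant order. They asked for a method reaching the statistical threshold in general models, and Theorem 3.1 provides one.

Bhattacharyya and Chatterjee (2020) and Qing (2024) allow degree corrections that are the same in all layers. Park and Arroyo (2026) extend the approach of ALA to mixed memberships. We know of no earlier sharp exponent, or guarantee for layers of vanishing degree, when degree corrections vary between layers.

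Several of our tools are borrowed. Leave-one-out refinement with label alignment is from Gao et al. (2017). Truncated likelihood ratios go back to Huber (1965), and selection by Hellinger tests to Birgé (2006). Zhang and Amini (2023) test the fit of a degree-corrected model through proportionality of block counts. Our reweighting step adapts the balancing weights of Cheng and Ge (2018) and Wang et al. (2021) for matrix completion. The semidefinite program resembles one of Amini and Levina (2018). We analyse it with Grothendieck's inequality, following Guédon and Vershynin (2016), and round it by the exhaustive sampling of Arora et al. (1999). The lower bound combines the reduction of Gao et al. (2018) with exponential tilting, as in Zhou and Li (2020).

### 1.2 Notation

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. For a collection of matrices, $\|\cdot\|_F^2$ sums over the collection. We set $\|\mathbf M\|_{\infty\to1}=\max u^\top\mathbf Mv$, the maximum being over sign vectors. Square roots of vectors and matrices are entrywise. The squared Frobenius distance from $\mathbf M$ to the matrices of rank at most one is $r(\mathbf M)$. For nonnegative vectors $p,q$ and $0<t<1$,
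$$\phi_t(p,q)=\sum_j\big(tp_j+(1-t)q_j-p_j^tq_j^{1-t}\big),\qquad h(p,q)=\phi_{1/2}(p,q)=\tfrac12\|\sqrt p-\sqrt q\|^2 .$$
The loss $\ell(\hat z,z)$ is the fraction of misclustered vertices, minimized over label permutations. The symbols $\lesssim,\asymp,\ll$ have their usual meanings as $n\to\infty$. We drop the layer index when only one layer is involved.

## 2 The Multilayer Degree-Corrected SBM

**Definition 1.** Let $z:[n]\to[K]$ with $K\ge2$. For $l\in[L]$, let $\theta^{(l)}\in(0,\infty)^n$, and let $\mathbf B^{(l)}$ be a symmetric $K\times K$ matrix with positive entries. We observe symmetric matrices $\mathbf A^{(l)}$ whose entries on and above the diagonal are independent Bernoulli variables with means
$$\mathbf P^{(l)}_{ij}=\theta_i^{(l)}\theta_j^{(l)}\mathbf B^{(l)}_{z(i)z(j)} .$$

Let $\mathcal C(a)=z^{-1}(a)$ and $n_{\min}=\min_a|\mathcal C(a)|$. In each layer define
$$T_a=\sum_{j\in\mathcal C(a)}\theta_j,\qquad W_a=\sum_c\mathbf B_{ac}T_c,\qquad \pi_{ac}=\frac{\mathbf B_{ac}T_c}{W_a},\qquad d_i=\theta_iW_{z(i)} .$$
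Here $d_i$ is the expected degree of $i$, and the probability vector $\pi_a$ describes how a member of community $a$ divides its edges among the communities. With $\mathrm{vol}(S)=\sum_{j\in S}d_j$, we have for $z(i)=a$ and $z(j)=c$
$$\mathbf P_{ij}=d_i\,\pi_{ac}\,\frac{\theta_j}{T_c},\qquad \frac{\theta_j}{T_c}=\frac{d_j}{\mathrm{vol}(\mathcal C(c))}.\tag{2.1}$$

Write $h_l(a,b)=h(\pi_a^{(l)},\pi_b^{(l)})$. The information available to separate $a$ from $b$ at vertex $i$ is
$$I_i(a,b)=\sup_{0<t<1}\sum_{l=1}^Ld_i^{(l)}\phi_t\big(\pi_a^{(l)},\pi_b^{(l)}\big).\tag{2.2}$$
Set $I_i=\min_{b\ne z(i)}I_i(z(i),b)$ and $I_i^*=\min_{a\ne b}I_i(a,b)$, and define $I$ and $I^*$ by
$$e^{-I}=\frac1n\sum_ie^{-I_i},\qquad e^{-I^*}=\frac1n\sum_ie^{-I_i^*}.$$
Then $I\ge I^*$, with equality when $K=2$.

### 2.1 Selection and Refinement

The estimator rests on three observations.

**Observation 1.** *The rows of $\sqrt{\mathbf P^{(l)}}$ within a community are proportional.* We therefore measure the quality of a labeling $y$ by its *impurity*
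$$\mathcal D(y)=\sum_{l}\sum_{k}r\Big(\sqrt{\mathbf P^{(l)}}_{\,y^{-1}(k),\,\cdot}\Big),$$
which vanishes at $y=z$.

**Observation 2.** *The square root of an edge count has bounded noise, however sparse the layer.* Given labelings $y$ and $w$, let $\mathbf N_k^{(l)}(y,w)$ be the $K\times K$ table whose $(b,c)$ entry sums $\mathbf A_{jj'}^{(l)}$ over $j\in y^{-1}(k)\cap w^{-1}(b)$ and $j'\in w^{-1}(c)$. The statistic
$$\mathcal T(y,w)=\sum_l\sum_kr\Big(\sqrt{\mathbf N^{(l)}_k(y,w)}\Big)$$
measures the impurity of $y$ that $w$ exposes.

**Observation 3.** *The vectors $\pi_a^{(l)}$ suffice to test the label of a vertex.* Its degree corrections are not needed. We use the score $\psi(p,q)$, equal to $\log(p/q)$ truncated to $[-M,M]$, with $\psi(0,0)=0$.

> **Algorithm 1 (selection and refinement).** For each $i\in[n]$:
>
> 1. Delete vertex $i$. From the remaining networks, form a list $\mathcal Z_i$ of labelings and choose $\tilde z^{[i]}\in\arg\min_{y\in\mathcal Z_i}\max_{w\in\mathcal Z_i}\mathcal T(y,w)$.
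> 2. In each remaining network, sum the adjacency matrix over the $K\times K$ blocks of $\tilde z^{[i]}$. Normalize the rows to obtain probability vectors $\hat\pi_a^{(l)}$, using the uniform vector for a zero row.
> 3. Compute $\Psi_{ab}=\sum_l\sum_{j\ne i}\mathbf A^{(l)}_{ij}\,\psi\big(\hat\pi^{(l)}_{a,\tilde z^{[i]}(j)},\hat\pi^{(l)}_{b,\tilde z^{[i]}(j)}\big)$. Let $a_i$ be the label with $\Psi_{a_ib}>0$ for all $b\ne a_i$, or any label if there is none.
> 4. Output $\hat z(i)=\sigma_i(a_i)$, where the permutation $\sigma_i$ best matches $\tilde z^{[i]}$ to $\tilde z^{[1]}$.

### 2.2 A Polynomial-Time List

Dividing a row of $\mathbf A^{(l)}$ by its sum removes the degree correction, provided the row is not empty. In sparse layers most rows are empty, and which ones are empty depends on the unknown degree corrections. We reweight the nonempty rows so that the weights look constant in spectral norm. Below, $\kappa$ is the constant in Assumption 2, and $C_0,C_1$ are large constants depending on $K$ and $\kappa$.

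> **Algorithm 2 (balanced list).** Let $s=\lceil n/(8\kappa)\rceil$.
>
> 1. Split the vertices at random into $V_1$ and $V_2$. Let $n\beta_l^2$ be the number of edges of layer $l$ with both ends in the same part. Discard the layers with $\beta_l<L^{-1/4}$.
> 2. For $i\in V_1$ let $D_{il}=\sum_{j\in V_2}\mathbf A^{(l)}_{ij}$. Choose the matrix $\omega=(\omega_{il})$ to minimize $\|\omega-\mathbf 1\beta^\top\|$ subject to
> $$0\le\omega_{il}\le C_0\max(\beta_l,\beta_l^{-1})\,\mathbb I\{D_{il}>0\},\qquad\sum_i\omega_{il}\le2|V_1|\beta_l .$$
> 3. Let $\widehat X_i$ concatenate the vectors $\omega_{il}\mathbf A^{(l)}_{i,V_2}/D_{il}$ over $l$, with $0/0=0$. Maximize $\sum_{i,j\in V_1}\mathbf Y_{ij}\langle\widehat X_i,\widehat X_j\rangle$ subject to $\mathbf Y\succeq0$, $\mathbf Y\ge0$, $\mathbf Y\mathbf 1=\mathbf 1$ and $\mathbf Y_{ii}=1/s$.
> 4. Repeat steps 2 and 3 with the parts exchanged. Combine the two solutions in a block-diagonal matrix $\widehat{\mathbf Y}$.
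> 5. Sample $\lceil C_1\log n\rceil$ vertices with replacement. For each labeling $g$ of the sample, add to the list the labeling $y(i)=\arg\max_a\sum_{j:g(j)=a}\widehat{\mathbf Y}_{ij}$. Repeat this step $n$ times.

Both optimization problems are convex, and an additive error of one in either objective does not affect the analysis. For fixed $K$ and $\kappa$, the running time is polynomial in $n$ and $L$.

## 3 Main Results

Let $\mathcal D_i$ be the impurity in the networks with vertex $i$ deleted. We describe the quality of the lists by numbers $R$ and $\delta$ such that
$$\mathbb P\Big(\min_{y\in\mathcal Z_i}\mathcal D_i(y)>R\Big)\le\delta\quad\text{for every }i.\tag{3.1}$$
The *complete* lists, consisting of all labelings, have $R=\delta=0$.

Let $\underline d_l$ be the $\lceil n_{\min}/(16K^2)\rceil$-th smallest expected degree in layer $l$, and set
$$J=\min_{a\ne b}\sum_l\underline d_l\,h_l(a,b),\qquad\kappa_i=\max_l\frac{d_i^{(l)}}{\underline d_l},\qquad\Xi=n\log K+K^3L+R,\qquad\mu=\frac{K\Xi}{n}.$$

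**Assumption 1 (Pooled Signal Strength).** We have $n_{\min}\asymp n/K$ and
$$J\gg K^2\mu,\qquad\min_i\frac{I_i}{\kappa_i}\gg\mu,\qquad K^3\max_i\kappa_i\ll n .$$

For fixed $K$ and complete lists, $\mu\asymp1+L/n$. The next assumption is needed only for the polynomial-time theorem and for Corollary 3.2.

**Assumption 2 (Bounded Heterogeneity Within Layers).** The numbers $K$ and $\kappa$ are fixed, and $n_{\min}\ge n/\kappa$. Normalize each layer so that $\mathbf B_{aa}=1$. Then $\theta_{\max}\le\kappa\theta_{\min}$ and $\mathbf B_{ab}\le\kappa$. In each layer, either the smallest entry or the smallest singular value of $\mathbf B$ is at least $1/\kappa$.

Assumption 2 allows layers of arbitrarily different densities, and layers with no signal. Under it, $\kappa_i\asymp1$ and $J\lesssim I_i^*\le I_i$. Also $I_i^*\lesssim J$ for all $i$, and $I_i\lesssim J$ on at least one community. Hence $I\asymp I^*\asymp J$ when any of the three diverges, and Assumption 1 reduces to $I\gg1+(L+R)/n$.

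**Example 1 (Two Communities).** Let $K=2$, let $T_1=T_2$ in each layer, and let $\mathbf B^{(l)}$ have unit diagonal and off-diagonal entry $q_l$. Then
$$I_i=\tfrac12\sum_l\theta_i^{(l)}\|\theta^{(l)}\|_1(1-\sqrt{q_l})^2 .$$
Suppose that all degrees are of order $d$ and $|1-q_l|\asymp\lambda\le1$. ALA require $d\lambda^3\gtrsim\log n$ and obtain an exponent of order $Ld\lambda^3$. We obtain $I\asymp Ld\lambda^2$ as soon as $d\lambda^2\gg L^{-1}+n^{-1}$. In polynomial time we need $d\lambda^2\gg L^{-1/2}+n^{-1}$.

**Example 2 (Heavy-Tailed Degrees).** Let $K$ be fixed, $n_{\min}\asymp n$, and $d_i^{(l)}\asymp\vartheta_i\underline d_l$. Then $\kappa_i\asymp\vartheta_i$ and $I_i\gtrsim\vartheta_iJ$. With complete lists, Assumption 1 asks only that $J\gg1+L/n$ and $\max_i\vartheta_i\ll n$.

### 3.1 Misclustering Error Rate and Perfect Clustering

**Theorem 3.1.** *Fix $\epsilon\in(0,1)$, and run Algorithm 1 with a suitable constant $M=M(\epsilon)$. If (3.1) and Assumption 1 hold, then for all large $n$*
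$$\mathbb E\,\ell(\hat z,z)\le\frac{3K}{n}\sum_{i=1}^ne^{-(1-\epsilon)I_i}+2\delta\le3Ke^{-(1-\epsilon)I}+2\delta .$$
*With complete lists, $\delta=0$.*

Theorem A.1 is a non-asymptotic version that needs no assumption on the parameters.

To compare with ALA, we recall their setting. Communities have comparable sizes, and $K\|\theta_{\mathcal C(a)}\|^2\asymp\|\theta\|^2$ in each layer. Each $\mathbf B^{(l)}$ has unit diagonal, norm $O(K)$, and smallest singular value at least $\lambda_l\in(0,1)$. Among further conditions, every layer satisfies
$$C\,\frac{\theta_{\max}}{\theta_{\min}}\,\frac{K^8\theta_{\max}\|\theta\|_1\log n}{\lambda_l^2\|\theta\|^4}\le\bar\lambda:=\frac1L\sum_{l'}\lambda_{l'}.\tag{3.2}$$
Put $f_{il}=\theta_i^{(l)}\|\theta^{(l)}\|^4/\|\theta^{(l)}\|_3^3$. Their exponent $E_i$ is a minimum of two terms, the first being $K^{-4}(\sum_l\lambda_l)^2/\sum_l(\lambda_lf_{il})^{-1}$.

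**Proposition 3.1.** *In this setting Assumption 1 holds with $R=0$, and*
$$I_i\gtrsim K^{-3}\sum_l\lambda_l^2f_{il},\qquad\text{while}\qquad E_i\le K^{-4}\sum_l\lambda_l^3f_{il}.$$

Thus Theorem 3.1 applies throughout the range of (1.1), including growing $K$ and severe degree heterogeneity. It improves the order of the exponent and removes the remainder. Markov's inequality gives the following consequence.

**Corollary 3.1 (Perfect Clustering).** *Under the conditions of Theorem 3.1, suppose that $n\delta\to0$ and $\min_iI_i\ge(1+c)\log(nK)$ for some fixed $c>0$. If $\epsilon$ is small enough, then $\mathbb P(\ell(\hat z,z)=0)\to1$.*

**Theorem 3.2 (Polynomial Time).** *Suppose that Assumption 2 holds and $\log L\le n^{1/3}$. The lists of Algorithm 2 satisfy (3.1) with $R=O(n\sqrt L+L)$ and $\delta=O(e^{-n^{1/3}})$. Consequently, if $I\gg\sqrt L+L/n$, a polynomial-time estimator satisfies*
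$$\mathbb E\,\ell(\hat z,z)\le\frac{3K}{n}\sum_{i=1}^ne^{-(1-\epsilon)I_i}+O\big(e^{-n^{1/3}}\big).$$

The two-block model of Lei et al. (2024) satisfies Assumption 2, apart from having no loops, and has $I\asymp Ld$. Under the low-degree conjecture, they rule out polynomial-time recovery when $d\sqrt L\le\frac12(\log n)^{-1.4}$. So the condition $I\gg\sqrt L$ is conjecturally optimal up to a logarithmic factor.

**Remark 1 (Polynomial time in the setting of ALA).** Suppose that the assumptions of ALA hold after deleting any one vertex, with $C$ doubled. At least $N=\lceil L\bar\lambda/2\rceil$ layers have $\lambda_l\ge\bar\lambda/2$. By their Theorem 3.2, DC-MASE applied to one such layer is exact with probability $1-O(n^{-9})$. The layers are independent, so the list of all $L$ single-layer outputs has $R=0$ and $\delta=(C'n^{-9})^N$. Theorem 3.1 then gives the exponent $I_i$ in polynomial time, without Assumption 2, and with a remainder that decays exponentially in $L\bar\lambda$.

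### 3.2 Necessity of the Pooled Signal Strength Condition

Fix a model. Let $\mathcal N_\eta$ be the set of models that have the same matrices $\mathbf B^{(l)}$, at most $\eta n_{\min}$ changed memberships, and every $d_i^{(l)}$ and $T_a^{(l)}$ within a factor $1\pm\eta$ of its original value. Define
$$\gamma_*=\max_{i,a,l}\frac{d_i^{(l)}}{\mathrm{vol}_l(\mathcal C(a))},\qquad\rho=\max_{i,a,l}\frac{(d_i^{(l)})^2}{\mathrm{vol}_l(\mathcal C(a))}.$$
By (2.1), $\rho$ bounds all edge probabilities. Under Assumption 2, $n\gamma_*\asymp1$ and $\rho\asymp\max\mathbf P^{(l)}_{ij}$.

**Theorem 3.3 (Local Minimax Lower Bound).** *For each $\epsilon\in(0,1)$ there is $c_\epsilon>0$ such that, if $\rho\le1/4$ and $\gamma_*\le\eta\le\epsilon/20$, then*
$$\inf_{\hat z}\sup_{\mathcal N_\eta}\mathbb E\,\ell(\hat z,z)\ge c_\epsilon\frac{\eta}{n\gamma_*}\exp\Big(-\frac{1+\epsilon}{1-2\rho}\,I^*\Big).$$

**Corollary 3.2 (Minimax Rate).** *Suppose that Assumption 2 holds, $\rho\to0$, $I^*\to\infty$ and $L=o(nI^*)$. If $\eta\to0$ slowly enough, then*
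$$\inf_{\hat z}\sup_{\mathcal N_\eta}\mathbb E\,\ell(\hat z,z)=e^{-(1+o(1))I^*}.$$

By Theorem 3.3, the condition $I^*\to\infty$ is necessary even for consistency. This agrees with the lower bound of ALA, in whose construction the information at each vertex stays bounded after summing over the layers. The condition on $L$ is also needed.

**Theorem 3.4 (Too Many Layers).** *Fix $c_0>0$ and let $n$ be odd. Consider all two-community models*
$$\mathbf P^{(l)}_{ij}=c_0n^{-2}\big(1+\tfrac12\zeta_l\sigma_i\sigma_j\big),\qquad\zeta\in\{\pm1\}^L,\quad\sigma\in\{\pm1\}^n,\quad\Big|\sum_i\sigma_i\Big|=1 .$$
*Each has $I=(1+o(1))I_0$, where $I_0=(1-\sqrt3/2)\,c_0L/n$. If $I_0\gg\log n$, the minimax risk over these models is at least $\exp\big(-(1-e^{-c_0}+o(1))I_0\big)$.*

Since $c_0$ is arbitrary, $L=o(nI)$ cannot be replaced by $L\le cnI$ for any $c>0$.

### 3.3 Overview of the Proof of Theorem 3.1

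**Step 1: Selection.** Square roots of block counts concentrate uniformly over all labelings, with total squared error $O(\Xi)$. It follows that the selected labeling has impurity $O(\Xi)$.

**Step 2: Estimation.** Impurity bounds the Hellinger error of the estimated neighbor distributions. This handles mislabeled rows and columns at once, and needs no lower bound on eigenvalues or entries of $\mathbf B^{(l)}$.

**Step 3: Testing.** The truncated likelihood ratio keeps the Chernoff exponent, up to a factor $1-\epsilon$ and a multiple of that Hellinger error.

## 4 Discussion

Layer-specific degree corrections do not require any layer to be dense. The error rate is governed by a divergence summed over the layers. In the bounded-heterogeneity regime, the statistical conditions are $I\to\infty$ and $L=o(nI)$, and our efficient algorithm needs only the further condition $L=o(I^2)$.

Three questions remain open. First, for sparse layers our polynomial-time guarantee requires Assumption 2 and carries a remainder $e^{-n^{1/3}}$. Second, we do not know whether the condition $I_i\gg\kappa_i\mu$ is necessary. It restricts vertices that are hubs in only a few layers. Third, when edge probabilities do not vanish, our upper and lower exponents differ by the factor $1-2\rho$.

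## Appendix A. Proof Ingredients and Proof of Theorem 3.1

In Lemmas A.1 and A.2, $\epsilon\in(0,1/5)$ and $t\in[\epsilon,1-\epsilon]$. Constants $C_\epsilon$ depend only on $\epsilon$.

### A.1 The Test

**Lemma A.1.**

(a) *We have $2\epsilon h\le\phi_t\le2h$, and the upper bound holds for all $t\in(0,1)$. Restricting the supremum in (2.2) to $[\epsilon,1-\epsilon]$ loses at most a factor $1-\epsilon$.*

(b) *For nonnegative vectors, $\phi_t(p,q)\le(1+\epsilon)\phi_t(\hat p,\hat q)+C_\epsilon\big(h(p,\hat p)+h(q,\hat q)\big)$.*

(c) *Let $p,q$ be probability vectors, and let $p',q'$ be the normalizations of $(s_cp_c)_c$ and $(s_cq_c)_c$, where $s_c>0$. Then $h(p',q')\ge\frac{\min s}{2\max s}h(p,q)$. If $|s_c-1|\le\gamma\le1/2$ for all $c$, then $\phi_t(p',q')\ge(1-\epsilon-C_\epsilon\gamma)\phi_t(p,q)$.*

*Proof.* Part (a) holds because $t\mapsto\phi_t$ is concave and nonnegative.

For (b), it suffices to treat one coordinate. Write $\phi_t(u^2,v^2)=(u-v)^2f(t,u/(u+v))$. The function $f$ is continuous and positive on $[\epsilon,1-\epsilon]\times[0,1]$, with $f(t,1/2)=2t(1-t)$. Let $e=|u-\hat u|+|v-\hat v|$.

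If $e\le\eta|u-v|$, then $|\hat u-\hat v|\ge(1-\eta)|u-v|$, and the second argument of $f$ moves by at most $\eta/(1-\eta)$. For small $\eta=\eta(\epsilon)$, uniform continuity gives $\phi_t(u^2,v^2)\le(1+\epsilon)\phi_t(\hat u^2,\hat v^2)$. Otherwise $\phi_t(u^2,v^2)\le(u-v)^2\le e^2/\eta^2$.

For (c), note that for probability vectors
$$\min_{u\ge0}\|\sqrt p-u\sqrt q\|^2=h(2-h)\in[h,2h].\tag{A.1}$$
This gives the first claim. For the second, let $Z_p,Z_q$ be the normalizing constants. Then $|Z_p-Z_q|\le\gamma\|p-q\|_1\le\gamma\sqrt{8h(p,q)}$. By homogeneity and (b),
$$\tfrac{1-\gamma}{1+\gamma}\phi_t(p,q)\le\phi_t(p',q'Z_q/Z_p)\le(1+\epsilon)\phi_t(p',q')+C_\epsilon\gamma^2h(p,q).$$
Now apply (a). ∎

**Lemma A.2 (Robust Chernoff Bound).** *Let $M=\epsilon^{-1}\log(2/\epsilon^2)$. For probability vectors $p,q,\hat p,\hat q$,*
$$\sum_jp_j\big(e^{-t\psi(\hat p_j,\hat q_j)}-1\big)\le-(1-3\epsilon)\phi_t(q,p)+C_\epsilon\big(h(p,\hat p)+h(q,\hat q)\big).$$

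*Proof.* Let $g_j=e^{-t\psi(\hat p_j,\hat q_j)}-1$. We claim that
$$\hat p_jg_j-t(\hat q_j-\hat p_j)\le-(1-\epsilon)\phi_t(\hat q_j,\hat p_j).$$
This is clear if $\hat p_j=0$. Otherwise put $u=\hat q_j/\hat p_j$. If $u\ge e^{-M}$, then $g_j\le u^t-1$, and the claim follows. If $u<e^{-M}$, then $g_j\le u^t-1+\epsilon^2/2$ and $\phi_t(u,1)\ge\epsilon/2$, which again suffices. Summing over $j$ gives $\sum_j\hat p_jg_j\le-(1-\epsilon)\phi_t(\hat q,\hat p)$.

Truncation gives $|g_j|\le e^M$ and $\hat p_jg_j^2\le C_\epsilon(\sqrt{\hat p_j}-\sqrt{\hat q_j})^2$. Use the identity $p_j-\hat p_j=(\sqrt{p_j}-\sqrt{\hat p_j})^2+2\sqrt{\hat p_j}(\sqrt{p_j}-\sqrt{\hat p_j})$ and Cauchy–Schwarz to get
$$\sum_j(p_j-\hat p_j)g_j\le C_\epsilon h(p,\hat p)+C_\epsilon\sqrt{h(p,\hat p)h(\hat p,\hat q)}\le\epsilon\phi_t(\hat q,\hat p)+C_\epsilon h(p,\hat p).$$
Add the two bounds and apply Lemma A.1(b). ∎

### A.2 Selection and Estimation

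This subsection concerns any collection of networks from the model on at most $n$ vertices. Let $x_a$ be the probability vector on the vertices with $x_a(j)=\theta_j\mathbf B_{az(j)}/W_a$. Row $j$ of $\mathbf P$ is $d_jx_{z(j)}$, and $\phi_t(x_a,x_b)=\phi_t(\pi_a,\pi_b)$. Therefore
$$\mathcal D(y)=\sum_{l,k}\ \min_{\|u\|=1}\sum_{j\in y^{-1}(k)}d_j^{(l)}\Big(1-\big\langle u,\sqrt{x^{(l)}_{z(j)}}\big\rangle^2\Big).\tag{A.2}$$

For a collection $\mathbf Q=(\mathbf Q^{(l)})$, let $\mathsf S_{y,w}\mathbf Q$ record the Frobenius norms of the blocks $(y^{-1}(k)\cap w^{-1}(b))\times w^{-1}(c)$. This map is 1-Lipschitz, and $\mathsf S_{y,w}\sqrt{\mathbf A}$ consists of the tables $\sqrt{\mathbf N_k^{(l)}(y,w)}$. Put
$$\nu=\max_{y,w}\big\|\mathsf S_{y,w}\sqrt{\mathbf A}-\mathsf S_{y,w}\sqrt{\mathbf P}\big\|_F .$$

**Lemma A.3.** *Let $N_1,\dots,N_k$ be independent, each a sum of independent Bernoulli variables. For $\tau\geq0$,*
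$$\mathbb P\Big(\sum_j(\sqrt{N_j}-\sqrt{\mathbb EN_j})^2>2k\log3+2\tau\Big)\le e^{-\tau}.$$
*Moreover, $\mathbb P\big(\nu^2>8(\Xi+\tau)\big)\le2e^{-\tau}$.*

*Proof.* We have $u\log(u/v)-u+v\ge(\sqrt u-\sqrt v)^2$. Chernoff's bound therefore gives $\mathbb P((\sqrt{N_j}-\sqrt{\mathbb EN_j})^2\ge u)\le2e^{-u}$. Hence $\mathbb E\exp(\frac12(\sqrt{N_j}-\sqrt{\mathbb EN_j})^2)\le3$, and the first claim follows.

For the second, split each count into the parts with $j\le j'$ and $j>j'$. By the triangle inequality in $\mathbb R^2$, the squared error of a count is at most the sum of those of its parts. Within each triangle, the $K^3L$ counts are independent. Take a union bound over the $K^{2n}$ pairs $(y,w)$. ∎

**Lemma A.4.** *Let $\tilde z$ be selected from any list $\mathcal Z$ as in Algorithm 1. Then*
$$\sqrt{\mathcal D(\tilde z)}\le4\min_{y\in\mathcal Z}\sqrt{\mathcal D(y)}+2\nu .$$
*If no cell of $\tilde z$ is empty, there are $\alpha_j^{(l)}>0$ such that $\hat x_a^{(l)}(j)=(\alpha_j^{(l)})^2\hat\pi^{(l)}_{a,\tilde z(j)}$ defines probability vectors with*
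$$\sum_{l,j}d_j^{(l)}h\big(x^{(l)}_{z(j)},\hat x^{(l)}_{\tilde z(j)}\big)\le2\nu^2+16\mathcal D(\tilde z).$$

*Proof.* Fix a labeling $y$. In each layer and cell, take the positive leading left singular unit vector of the corresponding rows of $\sqrt{\mathbf P}$. Call its entries $\alpha_j$, and let $\Pi$ project onto the span of these vectors. Put $\mathbf Q_y=\Pi\sqrt{\mathbf P}\,\Pi$. Its entries have the form $\alpha_j\alpha_{j'}\mathbf M_{y(j)y(j')}$ with $\mathbf M\ge0$. By symmetry,
$$\|\sqrt{\mathbf P}-\mathbf Q_y\|_F^2\le\|\sqrt{\mathbf P}-\Pi\sqrt{\mathbf P}\|_F^2+\|\sqrt{\mathbf P}-\sqrt{\mathbf P}\,\Pi\|_F^2=2\mathcal D(y).\tag{A.3}$$

Let $F(\mathbf Q;y)^2$ be the sum of $r$ over the row blocks of $\mathbf Q$ defined by $y$. Let $G(\mathbf Q;y,w)^2$ be the sum of $r$ over the tables in $\mathsf S_{y,w}\mathbf Q$. Both $F$ and $G$ are 1-Lipschitz in $\mathbf Q$.

Taking block norms preserves rank one, so $G\le F$. Conversely, each row block of $\mathbf Q_w$ equals its table multiplied on both sides by matrices of norm at most one. Hence $F(\mathbf Q_w;y)\le G(\mathbf Q_w;y,w)$.

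Let $y_*$ minimize $\mathcal D$ over $\mathcal Z$, with value $\mathcal D_*$. These facts and (A.3) give
$$\sqrt{\mathcal D(\tilde z)}\le G(\sqrt{\mathbf P};\tilde z,y_*)+2\sqrt{2\mathcal D_*}\le\max_{w\in\mathcal Z}\sqrt{\mathcal T(\tilde z,w)}+\nu+2\sqrt{2\mathcal D_*}.$$
By the choice of $\tilde z$, the maximum is at most $\max_{w\in\mathcal Z}\sqrt{\mathcal T(y_*,w)}\le\sqrt{\mathcal D_*}+\nu$. This proves the first claim.

Now take $y=\tilde z$, and let $\mathbf N$ be the matrix of block counts in step 2. Put $\widehat{\mathbf Q}_{jj'}=\alpha_j\alpha_{j'}\sqrt{\mathbf N_{y(j)y(j')}}$. Since $\mathbf M$ consists of the block norms of $\mathbf Q_y$,
$$\|\widehat{\mathbf Q}-\mathbf Q_y\|_F=\|\sqrt{\mathbf N}-\mathbf M\|_F\le\nu+\sqrt{2\mathcal D(y)}.$$
So $\|\widehat{\mathbf Q}-\sqrt{\mathbf P}\|_F^2\le2\nu^2+16\mathcal D(y)$. Row $j$ of $\widehat{\mathbf Q}$ is a nonnegative multiple of $\sqrt{\hat x_{y(j)}}$, and (A.1) completes the proof. ∎

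### A.3 A Non-Asymptotic Bound

Assume $n_{\min}\ge3$, and fix an integer $0\le m\le n_{\min}/4$. Let $\Gamma$ be the minimum of $\mathcal D_i(y)$ over all $i$ and all labelings $y$ that have more than $m$ errors under every permutation. Let $v_l$ be the smallest volume in layer $l$ of a community with at most $m+1$ members removed. Put $\gamma_i=\max_ld_i^{(l)}/v_l$.

**Theorem A.1.** *For each $\epsilon\in(0,1)$ there are $M$ and $C_\epsilon$ such that, under (3.1),*
$$\mathbb E\,\ell(\hat z,z)\le\frac{2K}{n}\sum_i\exp\Big(-(1-\epsilon-C_\epsilon\gamma_i)I_i+C_\epsilon\gamma_i\Xi\Big)+4e^{\Xi-\Gamma/100}+2\delta .$$

*Proof.* We prove the bound with $5\epsilon$ in place of $\epsilon$. Fix $i$. We may assume that $\gamma_i\le1/2$ and $5\epsilon+C_\epsilon\gamma_i\le1$, since otherwise the $i$th term exceeds one.

**Step 1: Alignment.** Suppose that $\mathcal Z_i$ contains a labeling of impurity at most $R$. By Lemmas A.3 and A.4, outside an event of probability $2e^{-\tau}$,
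$$\nu^2\le8(\Xi+\tau),\qquad\mathcal D_i(\tilde z^{[i]})\le96(\Xi+\tau).\tag{A.4}$$
Take $\tau=\Gamma/100-\Xi$, and argue in the same way for vertex 1. Outside an event of probability $2\delta+4e^{\Xi-\Gamma/100}$, both $\tilde z^{[i]}$ and $\tilde z^{[1]}$ then have at most $m$ errors. The correct matching between them has at most $2m$ disagreements, and any other has at least $2n_{\min}-2-2m>2m$. So $\sigma_i$ is correct, and we may label $\tilde z^{[i]}$ consistently with $z$.

**Step 2: Estimation.** Now also use (A.4) with $\tau=I_i$, at a cost of $2e^{-I_i}$. Primes denote quantities in the networks without $i$, and $d_i'=\sum_{j\ne i}\mathbf P_{ij}$. By (2.1), $\theta_i\le\gamma_iT_{z(i)}$ and $d_j'\ge(1-\gamma_i)d_j$ for all $j$. The correctly labeled members of any community $c$ therefore have primed volume at least $v_l/2$. Lemma A.4 gives
$$\sum_ld_i^{(l)}h\big(x_c'^{(l)},\hat x_c^{(l)}\big)\le C\gamma_i(\Xi+I_i).$$

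**Step 3: Testing.** Condition on the networks without $i$ and on the list, which are independent of the edges at $i$. Let $a=z(i)$ and $b\ne a$. The factors $\alpha_j^2$ cancel in $\psi$, so
$$\mathbb P(\Psi_{ab}\le0)\le\mathbb Ee^{-t\Psi_{ab}}\le\exp\Big(\sum_ld_i'^{(l)}\sum_{j\ne i}x_a'^{(l)}(j)\big(e^{-t\psi(\hat x^{(l)}_a(j),\hat x^{(l)}_b(j))}-1\big)\Big).$$
Apply Lemma A.2 and Step 2. Remove the primes by Lemma A.1(c), and optimize $t$ by Lemma A.1(a). The exponent is then at most
$$-(1-5\epsilon-C_\epsilon\gamma_i)I_i(a,b)+C_\epsilon\gamma_i(\Xi+I_i).$$
Use $I_i(a,b)\ge I_i$, sum over $b$, and average over $i$. ∎

### A.4 Proof of Theorem 3.1

Take $m=\lfloor n_{\min}/4\rfloor$. Then $v_l\gtrsim n_{\min}\underline d_l$, so $\gamma_i\lesssim K\kappa_i/n$. By Assumption 1, $\gamma_i\to0$ and $\gamma_i\Xi\lesssim\kappa_i\mu\ll I_i$, uniformly in $i$.

To bound $\Gamma$, call a pair consisting of a cell of $y$ and a community *heavy* if they share at least $m/K^2$ vertices. Every community is in a heavy pair. If no cell were in two, the heavy pairs would define a permutation under which $y$ has at most $m$ errors. So any $y$ with more errors has a cell containing sets $S\subset\mathcal C(a)$ and $S'\subset\mathcal C(b)$, with $a\ne b$, each of size at least $m/K^2$.

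At least half of the vertices in each set have expected degree at least $\underline d_l$ in layer $l$. For a unit vector $u$,
$$\langle u,\sqrt{x_a}\rangle^2+\langle u,\sqrt{x_b}\rangle^2\le2-h_l(a,b).$$
Deleting one vertex reduces degrees and $h_l$ by at most constant factors, by Lemma A.1(c). So (A.2) gives $\Gamma\gtrsim mJ/K^2\asymp nJ/K^3\gg\Xi$.

Finally, let $(a,b)$ attain the minimum in $J$. For $i\in\mathcal C(a)$ we have $I_i\le2\kappa_iJ\ll\Gamma$. Hence
$$4e^{\Xi-\Gamma/100}=o\Big(n_{\min}^{-1}\sum_ie^{-I_i}\Big).$$
Theorem A.1 with $\epsilon/2$ gives the first inequality of the theorem. The second is Jensen's inequality. ∎

## Appendix B. Proofs of Proposition 3.1 and Corollary 3.2

*Proof of Proposition 3.1.* The bound on $E_i$ is Cauchy–Schwarz. Fix a layer and note that $\mathbf B_{ac}\lesssim K$. For $a\ne b$ we have $\|\mathbf B(e_a-u^2e_b)\|^2\ge\lambda_l^2(1+u^4)$. By (A.1),
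$$2W_ah_l(a,b)\ge\min_{u\ge0}\sum_cT_c\frac{(\mathbf B_{ac}-u^2\mathbf B_{bc})^2}{(\sqrt{\mathbf B_{ac}}+u\sqrt{\mathbf B_{bc}})^2}\gtrsim\frac{\lambda_l^2}{K}\min_cT_c .\tag{B.1}$$
Cauchy–Schwarz gives $T_c\ge\|\theta_{\mathcal C(c)}\|^4/\|\theta\|_3^3\gtrsim\|\theta\|^4/(K^2\|\theta\|_3^3)$. Taking $t=1/2$ in (2.2) now gives the bound on $I_i$.

To verify Assumption 1, let $\chi=\theta_{\max}\|\theta\|_1/\|\theta\|^2\ge1$. Since $\|\theta\|^2\le n$, condition (3.2) implies
$$K^8\chi\frac{\theta_{\max}}{\theta_{\min}}\log n\lesssim\lambda_l^2\|\theta\|^2\le n .\tag{B.2}$$
Also $W_c\ge T_c\gtrsim\|\theta\|^2/(K\theta_{\max})$ and $W_c\lesssim K\|\theta\|_1$, so $W_{\max}/W_{\min}\lesssim K^2\chi$. From (B.1) and (B.2), $\theta_{\min}W_ah_l(a,b)\gtrsim K^6\chi\log n$. Since $\underline d_l\ge\theta_{\min}W_{\min}$, we obtain
$$J\gtrsim K^4L\log n,\qquad I_i\gtrsim K^6\log n\sum_l\chi_l\frac{\theta_i^{(l)}}{\theta_{\min}^{(l)}},\qquad\kappa_i\lesssim K^2\max_l\chi_l\frac{\theta_i^{(l)}}{\theta^{(l)}_{\min}}\lesssim\frac{n}{K^6\log n}.$$
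In particular $I_i\gtrsim K^4\kappa_i\log n$ and $I_i\gtrsim K^6L\log n$. Here $\mu=K\log K+K^4L/n$ and $K^8\log n\lesssim n$, so all three conditions follow. ∎

*Proof of Corollary 3.2.* The lower bound is Theorem 3.3. By Lemma A.1(a) and (c), every model in $\mathcal N_\eta$ has vertex exponents at least $(1-o(1))I_i^*$. It also has comparable degrees within each layer, and its value of $J$ is at least of order $I^*$. So Assumption 1 holds uniformly on $\mathcal N_\eta$, and Theorem 3.1 gives the upper bound for every $\epsilon$. ∎

## Appendix C. Proof of the Polynomial-Time Bound (Theorem 3.2)

Deleting a vertex changes only constants, so we write $n$ for the number of remaining vertices. Constants may depend on $K$ and $\kappa$. Put
$$p=n^{1/3},\qquad U=\sqrt p+L^{1/4},$$
so that $pU\lesssim\sqrt n\,L^{1/4}$. "With high probability" means with probability $1-O(e^{-p})$.

We use three published inequalities.

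- **Moments** (Giné et al., 2000, Proposition 3.1). Let $\xi_k$ be independent centered vectors in a normed space, and let $Z=\|\sum_k\xi_k\|$. Let $\sigma^2=\sup_f\sum_k\mathbb Ef(\xi_k)^2$, the supremum being over the dual unit ball. Then
$$\|Z\|_{L_p}\lesssim\mathbb EZ+\sqrt p\,\sigma+p\,\big\|\max_k\|\xi_k\|\big\|_{L_p}.\tag{C.1}$$
Our maxima have at most $nL\le e^{O(p)}$ terms, so their $L_p$ norms are within a constant of the largest individual $L_p$ norm.
- **Spectral norm** (Bandeira and van Handel, 2016, Remark 3.13). Suppose an $n\times L$ matrix has independent centered entries bounded by $\sigma_*$, with row and column sums of variances at most $\sigma^2$. Its norm exceeds $C\sigma+t$ with probability at most $(n+L)e^{-ct^2/\sigma_*^2}$.
- **Grothendieck's inequality.** If $\mathbf Y\succeq0$ has diagonal $1/s$, then $|\langle\mathbf M,\mathbf Y\rangle|\le2\|\mathbf M\|_{\infty\to1}/s$.

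### C.1 Preliminary Lemma

**Lemma C.1.** *Let $A_k$ be independent Bernoulli variables with means $P_k=d\,x(k)$, where $x$ is a positive probability vector with $\|x\|_\infty\lesssim1/n$. Let $D=\sum_kA_k$, and let $f$ have the law of $A/D$ given $D\ge1$. For every vector $w$:*

(a) $\mathbb Ef_k=x(k)(1+O(1/n))$;

(b) $\mathrm{Var}\langle w,f\rangle\lesssim\|w\|^2/(n(1\vee d))$;

(c) *both $\|f-\mathbb Ef\|$ and $\langle w,f-\mathbb Ef\rangle/\|w\|_\infty$ have $L_p$ norm $O(\min(1,\sqrt{p/d}))$.*

*Proof.* (a) We have $\mathbb E[A_k/D;D\ge1]=P_kG_k$, where $G_k=\int_0^1\prod_{j\ne k}(1-tP_j)\,dt$. Let $G$ be the same integral with the full product. Then $G=\mathbb E(1+D)^{-1}\ge(1+d)^{-1}$, and
$$0\le G_k-G\le P_k\int_0^1te^{-t(d-1)}dt\lesssim\frac{P_k}{(1\vee d)^2}\lesssim\frac Gn .$$
Since $\sum_k\mathbb Ef_k=1$, the claim follows.

(b) If $d\le1$, use $\langle w,f\rangle^2\le\sum_kw_k^2f_k$ and (a). If $d>1$, conditioning on $D\ge1$ costs only a constant. Put $g=w-\langle w,x\rangle\mathbf 1$, so that $\langle g,A\rangle$ is centered. By the Harris and Chernoff inequalities, $\mathbb P(A_k=1,D<d/2)\le P_ke^{-d/8}$. Splitting on the event $D\ge d/2$ gives
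$$\mathbb E\langle g,f\rangle^2\lesssim(d^{-2}+e^{-d/8})\sum_kP_kg_k^2\lesssim d^{-1}\sum_kx(k)w_k^2 .$$

(c) Both variables are bounded by 2, so assume $d\ge p$. The event $D<d/2$ contributes $O(e^{-d/(8p)})=O(\sqrt{p/d})$. On its complement, $\|f\|\le\sqrt{2/d}$ and $|\langle g,f\rangle|\le2|\langle g,A\rangle|/d$. Bernstein's inequality bounds the $L_p$ norm of $\langle g,A\rangle$ by $C\|w\|_\infty\sqrt{pd}$. Centering costs a factor of two. ∎

### C.2 Proof of Theorem 3.2

With high probability, each part contains at least $s$ members of each community. We condition on such a split and analyse the rows in $V_1$. Let $\bar d_l$ be the average expected degree in layer $l$, so that $\mathbb ED_{il}\asymp\bar d_l$. Let $x_a^{(l)}$ now denote the neighbor distribution restricted to $V_2$ and normalized. Then
$$\|x_a\|_\infty\lesssim\frac1n,\qquad\|x_a-x_b\|_\infty\lesssim\frac{\|x_a-x_b\|}{\sqrt n},\qquad h_l(a,b)\lesssim n\|x_a-x_b\|^2 .\tag{C.2}$$
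The first two bounds hold because the $\theta_j$ are comparable. If the entries of $\mathbf B$ are bounded below, the third follows from $x_a(j)\gtrsim1/n$ and Lemma A.1(c). If its singular values are bounded below, then $n\|x_a-x_b\|^2\gtrsim1$ for $a\ne b$.

**Step 1: Layer densities.** We have $\mathbb E\beta_l^2\asymp\bar d_l$. Call layer $l$ *bad* if $\beta_l^2/\mathbb E\beta_l^2\notin[1/4,4]$. By Lemma A.3, with high probability,
$$n\sum_{l\text{ bad}}(\beta_l^2+\bar d_l)\lesssim L+p,\qquad1\vee\beta_l^2\asymp1\vee\bar d_l\quad\text{for all }l.\tag{C.3}$$
We condition on the edges within the parts, which are independent of the edges between them.

**Step 2: Balance.** We show that $\mathbf H=\omega-\mathbf 1\beta^\top$ satisfies $\|\mathbf H\|^2\lesssim n+L$ with high probability. It suffices to exhibit one feasible matrix with this property. Consider first the retained layers that are not bad.

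If $\bar d_l\ge Cp$ for a large constant $C$, then all $D_{il}$ are positive with high probability, and we use the weights $\beta_l$. Otherwise we use $\beta_l\mathbb I\{D_{il}>0\}/q_{il}$, where $q_{il}=\mathbb P(D_{il}>0)\ge1-e^{-\mathbb ED_{il}}$. These weights obey the entrywise constraint when $C_0$ is large. Their deviations from $\beta_l$ are independent, centered and $O(U)$, with variances $\beta_l^2(1-q_{il})/q_{il}\lesssim1$. The deviation matrix $\mathbf H^\circ$ therefore satisfies
$$\|\mathbf H^\circ\|\lesssim\sqrt{n+L}+U\sqrt p\lesssim\sqrt{n+L}$$
with high probability.

Now set to zero the columns of bad layers and the columns that violate the sum constraint. The former add a matrix of squared norm $O(L+p)$, by (C.3). For a violating column, $\sum_i\mathbf H^\circ_{il}>|V_1|\beta_l$. So the latter add a matrix of squared norm at most $\|\mathbf 1^\top\mathbf H^\circ\|^2/|V_1|\le\|\mathbf H^\circ\|^2$. This proves the claim.

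**Step 3: Decomposition.** Condition also on the indicators $\mathbb I\{D_{il}>0\}$, which determine $\omega$. Let $X_i=(\beta_lx^{(l)}_{z(i)})_l$, and write
$$\widehat X_i=X_i+F_i+E_i,$$
where $X_i+F_i$ is the conditional mean. Let $\mathbf F$ and $\mathbf E$ be the matrices with rows $F_i$ and $E_i$. The blocks $E_{il}$ are independent and centered.

By the constraints and (C.3), $\sum_i\omega_{il}^2\lesssim n(1\vee\bar d_l)$. Lemma C.1 gives
$$\sum_i\mathrm{Cov}(E_i)\preceq C\mathbf I,\qquad\|\mathrm{Cov}(E_i)\|\lesssim\frac{\sqrt L}{n}.\tag{C.4}$$
It also shows that $\|E_{il}\|$ and $\langle w,E_{il}\rangle/\|w\|_\infty$ have $L_p$ norm $O(U)$.

By Lemma C.1(a), $F_{il}$ equals $\mathbf H_{il}x^{(l)}_{z(i)}$ plus a vector of norm $O(\omega_{il}n^{-3/2})$. Treating each community separately,
$$\|\mathbf F\|^2\lesssim\frac{\|\mathbf H\|^2}{n}+\frac{1}{n^3}\sum_{i,l}\omega_{il}^2\lesssim1+\frac Ln .\tag{C.5}$$

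**Step 4: Noise.** Let $u_{ab}$ be the unit vector in the direction of $(\beta_l(x_a^{(l)}-x_b^{(l)}))_l$, or zero if that vector vanishes. Let $\mathrm{off}(\cdot)$ delete the diagonal. We claim that, with high probability,
$$\|\mathbf Eu_{ab}\|^2\lesssim\sqrt L,\qquad\|\mathbf E\mathbf F^\top\|_{\infty\to1}\lesssim nL^{1/4}\|\mathbf F\|,\qquad\|\mathrm{off}(\mathbf E\mathbf E^\top)\|_{\infty\to1}\lesssim n\sqrt L .\tag{C.6}$$
By Markov's inequality it suffices to bound $L_p$ norms. We apply (C.1), with summands indexed by $(i,l)$.

For $\|\mathbf Eu_{ab}\|$, (C.4) shows that the mean is $O(1)$ and $\sigma^2\lesssim\sqrt L/n$. By (C.2), $\|u_{ab}\|_\infty\lesssim n^{-1/2}$, so the last term of (C.1) is $O(pU/\sqrt n)=O(L^{1/4})$. This proves the first bound.

For a matrix $\mathbf G$, put $\|\mathbf G\|_\star=\max_v\|\mathbf G^\top v\|$ over sign vectors $v$. For any bounded set $\mathcal H$ of vectors, symmetrization, contraction and (C.4) give
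$$\mathbb E\sup_{g\in\mathcal H}\sum_i|\langle E_i,g\rangle|\le C\sqrt n\sup_{g\in\mathcal H}\|g\|+4\,\mathbb E\sup_{g\in\mathcal H}\Big|\Big\langle\sum_i\varepsilon_iE_i,g\Big\rangle\Big|.\tag{C.7}$$
Here the $\varepsilon_i$ are random signs, and $\sum_i\varepsilon_iE_i$ has covariance at most $C\mathbf I$.

Taking $\mathcal H$ to be the unit ball gives $\mathbb E\|\mathbf E\|_\star\lesssim\sqrt{nL}$. For the block of one layer it gives $\mathbb E\|\mathbf E^{(l)}\|_\star\lesssim\sqrt n$. In both cases $\sigma\lesssim1$, so (C.1) yields
$$\big\|\,\|\mathbf E\|_\star\big\|_{L_p}\lesssim\sqrt{nL},\qquad\big\|\max_l\|\mathbf E^{(l)}\|_\star\big\|_{L_p}\lesssim\sqrt n\,L^{1/4}.\tag{C.8}$$

Next fix $\mathbf G$ with at most $n$ rows $G_j$, and take $\mathcal H=\{\mathbf G^\top v\}$. The last term of (C.7) is at most $C\sum_j\|G_j\|\le C\sqrt n\|\mathbf G\|_F\le C\sqrt n\|\mathbf G\|_\star$. In (C.1) we have $\sigma\lesssim\|\mathbf G\|_\star$, and the $(i,l)$ summand has norm at most $\|E_{il}\|\,\|\mathbf G^{(l)}\|_\star$. Hence
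$$\big\|\,\|\mathbf E\mathbf G^\top\|_{\infty\to1}\big\|_{L_p}\lesssim\sqrt n\|\mathbf G\|_\star+\sqrt n\,L^{1/4}\max_l\|\mathbf G^{(l)}\|_\star .\tag{C.9}$$
Taking $\mathbf G=\mathbf F$, for which $\|\mathbf F\|_\star\le\sqrt n\|\mathbf F\|$, proves the second bound.

For the third, let $\mathbf E_S$ keep only the rows in $S$. Then $\mathrm{off}(\mathbf E\mathbf E^\top)$ is four times the average of $\mathbf E_S\mathbf E_{S^c}^\top$ over all subsets $S$. The two factors are independent. Apply (C.9) conditionally on $\mathbf E_{S^c}$, and then (C.8).

**Step 5: The semidefinite program.** Let $\mathbf Y^*$ be block diagonal along the communities, with diagonal $1/s$ and constant off-diagonal entries in each block, chosen so that rows sum to one. Each block has at least $s$ rows, so these entries are at most $1/s$ and $\mathbf Y^*$ is feasible.

Put $\mathcal K=\sum_{i,j\in V_1}\widehat{\mathbf Y}_{ij}\|X_i-X_j\|^2$ and $\mathbf G=\mathbf F+\mathbf E$. Both $\widehat{\mathbf Y}$ and $\mathbf Y^*$ are doubly stochastic, so optimality of $\widehat{\mathbf Y}$ gives
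$$\tfrac12\mathcal K\le2\sum_{i,j}\widehat{\mathbf Y}_{ij}\langle X_i-X_j,G_j\rangle+\langle\mathbf G\mathbf G^\top,\widehat{\mathbf Y}-\mathbf Y^*\rangle .$$
The first term on the right is at most $\frac14\mathcal K+4\sum_{a,b}\|\mathbf Gu_{ab}\|^2$.

In the second term, $\mathbf F\mathbf F^\top$ contributes at most $\|\mathbf F\|^2\,\mathrm{tr}\,\widehat{\mathbf Y}\lesssim\|\mathbf F\|^2$. The diagonal of $\mathbf E\mathbf E^\top$ contributes nothing, because $\widehat{\mathbf Y}$ and $\mathbf Y^*$ have the same diagonal. Grothendieck's inequality bounds the remaining parts. By (C.5) and (C.6),
$$\mathcal K\lesssim\sqrt L+L/n .$$

Let $\Delta(a,b)=\sum_l\bar d_lh_l(a,b)$. By (C.3), the discarded and bad layers contribute $O(\sqrt L+L/n)$ to $\Delta$. By (C.2), the other layers contribute $O(n\|X_i-X_j\|^2)$ to $\Delta(z(i),z(j))$. The same holds for $V_2$, so
$$\sum_{i,j}\widehat{\mathbf Y}_{ij}\Delta(z(i),z(j))\lesssim n\sqrt L+L .\tag{C.10}$$

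**Step 6: Rounding.** The entries of $\widehat{\mathbf Y}$ lie in $[0,1/s]$. By Hoeffding's inequality, with probability at least $1/2$ a correctly labeled sample estimates every sum $\sum_{j\in\mathcal C(a)}\widehat{\mathbf Y}_{ij}$ to within $1/(4K)$, after rescaling. So with probability $1-2^{-n}$ the list contains a labeling $y$ with $\sum_{j\in\mathcal C(y(i))}\widehat{\mathbf Y}_{ij}\ge1/(2K)$ for all $i$. By (A.2) and (C.10),
$$\mathcal D(y)\le2\sum_{i,l}d_i^{(l)}h_l(z(i),y(i))\lesssim\sum_{i,j}\widehat{\mathbf Y}_{ij}\Delta(z(i),z(j))\lesssim n\sqrt L+L .$$
This proves (3.1). For this $R$ we have $\mu\asymp\sqrt L+L/n$, and Theorem 3.1 gives the error bound. ∎

## Appendix D. Proofs of the Lower Bounds (Theorems 3.3 and 3.4)

**Lemma D.1.** *Let $\mathbb P,\mathbb Q$ be products of Bernoulli laws with parameter vectors $p,q$ having entries in $(0,\rho]$, where $\rho\le1/4$. Let $\Phi=\sup_t\phi_t(p,q)$. For $\epsilon\in(0,1)$, every test between them has sum of error probabilities at least $c_\epsilon\exp(-\frac{1+\epsilon}{1-2\rho}\Phi)$.*

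*Proof.* Taylor expansion about the larger and the smaller argument gives, for positive scalars,
$$\frac{t(1-t)(u-v)^2}{2\max(u,v)}\le\phi_t(u,v)\le\frac{t(1-t)(u-v)^2}{2\min(u,v)}.$$
Hence $\phi_t(1-p_e,1-q_e)\le\frac{\rho}{1-\rho}\phi_t(p_e,q_e)$ for each coordinate $e$. It follows that
$$F(t):=\log\sum\mathbb P^t\mathbb Q^{1-t}=\sum_e\log\big(1-\phi_t(p_e,q_e)-\phi_t(1-p_e,1-q_e)\big)\ge-\frac{\Phi}{1-2\rho}.$$

Let $t$ minimize the convex function $F$ on $[\epsilon/4,1-\epsilon/4]$. Under the law proportional to $\mathbb P^t\mathbb Q^{1-t}$, the variable $\Lambda=\log(\mathbb P/\mathbb Q)$ is a sum of independent terms with mean $F'(t)$. Its variance is at most $C_\epsilon\Phi$, because $u^tv^{1-t}\log^2(u/v)\le C_\epsilon(\sqrt u-\sqrt v)^2$. By Jensen's inequality,
$$\sum\min(\mathbb P,\mathbb Q)=e^{F(t)}\,\mathbb Ee^{-\max(t\Lambda,-(1-t)\Lambda)}\ge\exp\Big(F(t)-\max\big(tF'(t),-(1-t)F'(t)\big)-\sqrt{C_\epsilon\Phi}\Big).$$
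At an interior minimum, $F'(t)=0$. At an endpoint, convexity and $F(0)=F(1)=0$ bound the maximum in the exponent by $\frac\epsilon2|F(t)|$. Finally, $\sqrt{C_\epsilon\Phi}\le\frac\epsilon2\Phi+C'_\epsilon$. ∎

*Proof of Theorem 3.3.* **Step 1: Construction.** Let $S$ consist of the $k=\lfloor\eta/\gamma_*\rfloor$ vertices with the smallest $I_i^*$. Since $\gamma_*\ge1/n_{\min}$, we have $k\le\eta n_{\min}$. For $i\in S$, let $(a_i,b_i)$ attain $I_i^*$. Independently assign $i$ to $a_i$ or $b_i$ with equal probability. If it is assigned to $c$, give it the degree corrections $d_i^{(l)}/W_c^{(l)}$, where $d$, $W$ and $T$ refer to the original model.

Each new parameter is at most $\gamma_*T_c$. So every $T_c$, and hence every expected degree, changes by a factor within $1\pm\eta$. The resulting models lie in $\mathcal N_\eta$. Their edge probabilities are $d_id_j\Omega_{cc'}\le\rho$, where $c,c'$ are the new labels and $\Omega_{cc'}=\pi_{cc'}/\mathrm{vol}(\mathcal C(c'))$ is symmetric.

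**Step 2: Reduction to testing.** Permute the labels of any estimator to agree best with the original $z$. Let $z'$ be one of the constructed labelings. If $n\ell(\hat z,z')\le n_{\min}/4$, this permutation is also optimal for $z'$. Otherwise $n\ell(\hat z,z')>k$. In both cases,
$$n\ell(\hat z,z')\ge\sum_{i\in S}\mathbb I\{\hat z(i)\ne z'(i)\}.$$

**Step 3: Testing one vertex.** Fix all assignments except that of $i$, and write $(a,b)=(a_i,b_i)$. By (2.1), the edges from $i$ to other vertices contribute at most $(1+\eta)I_i^*$ to $\Phi$. The loop at $i$ contributes, in each layer, at most
$$d_i^2\big(\sqrt{\Omega_{aa}}-\sqrt{\Omega_{bb}}\big)^2\le2d_i^2\Big[\big(\sqrt{\Omega_{aa}}-\sqrt{\Omega_{ba}}\big)^2+\big(\sqrt{\Omega_{ab}}-\sqrt{\Omega_{bb}}\big)^2\Big]\le4\gamma_*d_ih_l(a,b).$$
Thus $\Phi\le(1+5\eta)I_i^*$. Put $\varsigma=(1+\epsilon)/(1-2\rho)$. By Lemma D.1 with $\epsilon/2$, the Bayes risk is at least
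$$\frac{c_\epsilon}{n}\sum_{i\in S}e^{-\varsigma I_i^*}\ge\frac{c_\epsilon k}{n}\cdot\frac1n\sum_{i=1}^ne^{-\varsigma I_i^*}\ge\frac{c_\epsilon k}{n}e^{-\varsigma I^*}.$$
The last step is Jensen's inequality, and $k\ge\eta/(2\gamma_*)$. ∎

*Proof of Theorem 3.4.* Expected degrees are $(1+o(1))c_0/n$, and the two vectors $\pi_a$ tend to $(3/4,1/4)$ and $(1/4,3/4)$. This gives the value of $I$.

Fix balanced labels $\sigma_2,\dots,\sigma_n$, and draw $\sigma_1$ and the $\zeta_l$ independently and uniformly. The two possible labelings are at distance $1/n$. So the risk is at least $1/(2n)$ times the least sum of errors in testing $\sigma_1$.

In layer $l$, consider the entries other than the pairs $(1,j)$ with $j\ge2$. Their law does not depend on $\sigma_1$. For large $n$ they all vanish with probability at least $e^{-c_0}$, for either value of $\zeta_l$. We can therefore generate them with a coin that is independent of $\zeta_l$. With probability $e^{-c_0}$ the coin declares them all zero, and otherwise they are drawn from a residual law.

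Reveal the coins, and reveal $\zeta_l$ for the layers of the second kind. In a layer of the first kind, $\zeta_l$ remains uniform, and the edges at vertex 1 depend only on $\zeta_l\sigma_1$. Such a layer carries no information about $\sigma_1$.

With probability tending to one, at most $(1-e^{-c_0}+o(1))L$ layers are of the second kind. For them, $\Phi\le(1-e^{-c_0}+o(1))I_0$. Lemma D.1 and $\log n=o(I_0)$ complete the proof. ∎
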